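\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rmk}[defin]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lemma}[defin]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\bu}{\mathbf u}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\textsc{\Large Fast rotating non-homogeneous fluids between no-slip walls: a nonlinear law for the Ekman pumping}}
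\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsubsection*{Abstract}
{\footnotesize
We study the fast rotation limit of the density-dependent incompressible Navier-Stokes-Coriolis system in a thin strip with no-slip walls, in the regime where Ekman layers form. We show that the Ekman pumping ceases to be a damping term when the density varies along the walls. The Ekman spiral advects the density of the layer, and the limit dynamics is a new closed system, which couples a planar flow with a nonlinear evolution equation at each wall.

We prove that three-dimensional finite energy weak solutions converge to this system, locally in time, for balanced analytic data of arbitrary size. The result covers parallel flows for any reference density depending on one horizontal variable, and general planar flows when the density variations of order one are confined to the layers. It follows that the limit velocity alone obeys no autonomous evolution equation. We also prove that the layer equation is linearly ill-posed in every Gevrey class of index larger than one.}

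\paragraph*{\small 2020 Mathematics Subject Classification:}{\footnotesize 35B25 (primary); 35Q86, 76U05, 76D10, 35A10 (secondary).}

\paragraph*{\small Keywords:}{\footnotesize variable density; low Rossby number; Ekman layer; no-slip condition; analytic data; ill-posedness.}

\section{Introduction}

A solid wall slows down a rapidly rotating fluid through a thin boundary layer. For a homogeneous fluid this effect, the \emph{Ekman pumping}, amounts to a linear damping of the interior flow. The purpose of this paper is to determine what it becomes for an incompressible fluid of variable density.

\subsection{Formulation of the problem}

Let $\ep>0$ be the Rossby number. The fluid fills the strip
\[
\Omega_\ep\,:=\,\T^2\times\,]-\ell_\ep,\ell_\ep[\,,\qquad\qquad 0<\ell_\ep=O(\ep)\,.
\]
Its density $\rho$, velocity $\bu$ and pressure $p$ satisfy
\begin{equation}\label{eq:NSC}
\left\{\begin{array}{l}
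\p_t\rho+\dv(\rho\bu)=0\\[1ex]
\p_t(\rho\bu)+\dv(\rho\bu\otimes\bu)-\ep\big(\Delta_h+\ell_\ep^2\p_3^2\big)\bu+\dfrac1\ep\nabla p+\dfrac1\ep\,e_3\times\rho\bu=0\\[1.5ex]
\dv\bu=0\,,\qquad \bu_{|\p\Omega_\ep}=0\,.
\end{array}\right.
\end{equation}
The ratio $\ell_\ep^2$ between the two viscosities is the usual one in shallow domains \cite{AG}, and both Ekman numbers equal $\ep^2$. The layers then occupy a fraction $\ep$ of the depth, and they act on the interior flow in a time of order one.

If the density is a constant $\rho_0$, the classical theory predicts that $\bu$ tends to a planar divergence-free field $V$ with
\begin{equation}\label{eq:classical}
\rho_0\big(\p_tV+V\cdot\nabla V\big)+\nabla q+\sqrt{\rho_0/2}\;V=0\,.
\end{equation}
For a reference density $\rho_0(x_1,x_2)$, it is natural to expect the same damping term with a variable coefficient. We shall see that this is correct only at the initial time.

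\subsection{Related studies: Ekman layers}

For homogeneous fluids, the damping term was derived by Grenier and Masmoudi \cite{GM} for well-prepared data and by Masmoudi \cite{Mas} for general data. Rousset \cite{Rou} treated large layers under a spectral assumption, and the book \cite{CDGG} gives a general account. Rough walls were studied in \cite{GV}, and topography in \cite{CFG}. Compressible flows were considered in \cite{BDGV} and \cite{BFP}; there the density is constant along each wall at leading order.

In all these works the layer has no slow dynamics of its own: its leading profile is determined by the interior flow at the same instant.

\subsection{Previous results for incompressible density-dependent fluids}

Fanelli and Gallagher \cite{FG} performed the fast rotation limit in two space dimensions. They distinguished the \emph{quasi-homogeneous} regime, where $\rho=1+O(\ep)$, from the \emph{fully non-homogeneous} regime, where $\rho$ is close to a non-constant profile $\rho_0$. In the second case their limit equation is underdetermined.

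The starting point of the present paper is the work \cite{BF} of Bravin and Fanelli, which concerns thin three-dimensional strips. In order to avoid boundary layers,they fix the viscosity and impose Navier-slip conditions. A linear damping then appears in both regimes, with a coefficient prescribed by the slip law. Damped models of this kind are studied further in \cite{BF2}. We know of no derivation of the Ekman pumping from the no-slip condition for incompressible fluids with density variations of order one.

\subsection{Overview of the main results}

Far from the walls, the flow follows the level lines of $\rho_0$. In the Ekman layer the velocity turns, and crosses those lines at a speed of order one. Hence the density of the layer changes by an amount of order one during the spin-down. This deforms the spiral, and with it the flux which brakes the interior flow. We prove three results.

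First, we identify the limit system, which is \eqref{eq:interior}--\eqref{eq:layer} below, and we prove the convergence of weak solutions towards it (Theorem \ref{t:main}). In the quasi-homogeneous regime it reduces to the inviscid form of the damped system of \cite{BF}.

Second, we show that in the fully non-homogeneous regime the friction has a memory. The limit velocity satisfies neither \eqref{eq:classical} nor any other autonomous equation (Theorem \ref{t:memory}). This happens for arbitrarily slow flows and arbitrarily small density contrasts, and no instability is involved.

Third, we show that the layer equation has linear instabilities whose growth rate is proportional to the horizontal frequency (Theorem \ref{t:ill}). Analytic regularity is thus natural here, as it is for the Prandtl equation \cite{SC,GVD}.

The limits of the convergence theorem should be stated clearly. It is local in time, and it uses the thinness condition $\ell_\ep=O(\ep)$. A non-constant $\rho_0$ must depend on one variable only. The initial density and the depth-averaged velocity are free analytic data, but the vertical profile of the initial velocity must be balanced up to an exponentially small error. Strips of fixed depth and ill-prepared data are not covered.

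The proof constructs a solution of \eqref{eq:NSC} up to an error $e^{-\nu/\ep}$, without separating the layers from the interior. The error is small enough to absorb the factor $e^{Ct/\ep}$ given by a relative energy inequality. This strategy was used by G\'erard \cite{Ge} in semiclassical analysis. Our norms combine the majorants of Lax \cite{Lax} with formal series in the spirit of \cite{BK}. Exponentially accurate balance for geophysical flows appears in \cite{TW}. In oceanography, it is known that Ekman currents advect the density and are then affected by buoyancy \cite{MR}. In \eqref{eq:NSC} there is no gravity, and the feedback comes from the Coriolis force.

\subsubsection*{Structure of the paper}

Section \ref{s:results} contains the assumptions and the statements. The approximate solutions are built in Section \ref{s:approx}, and Theorem \ref{t:main} is proved in Section \ref{s:proof}. Section \ref{s:limit} is devoted to Theorems \ref{t:memory} and \ref{t:ill}.

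\section{The fast rotation limit: main results}\label{s:results}

\paragraph{Important notations.}
From now on $x=(x_1,x_2)\in\T^2$, and $\nabla$, $\dv$, $\Delta$ act on $x$ only. We put
\[
\ell=\ell_\ep\,,\qquad z=x_3/\ell\,,\qquad \bu=(u,\ell w)\,,\qquad \Omega=\T^2\times\,]-1,1[\,,
\]
and $\overline f=\frac12\int_{-1}^1f\dd z$. Planar vectors are identified with complex numbers, so that $v^\perp=iv$; the dot is the real scalar product. We denote by $\PP$ the orthogonal projector onto divergence-free fields on $\T^2$ with zero mean.

A function $f$ of $x$, or of $(t,x)$, is \emph{analytic} if $|\p^\alpha f|\le C^{1+|\alpha|}|\alpha|!$ for all $\alpha$. A function which depends also on $\zeta\ge0$ is an \emph{analytic layer} if
\[
|\p^\alpha f|\,\le\,C^{1+|\alpha|}\,|\alpha|!\;e^{-\zeta/C}\qquad\text{for all }\alpha\,.
\]
In both cases the derivatives are taken in all the variables.

\subsection{Finite energy weak solutions}

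With $D=\p_t+u\cdot\nabla+w\p_z$, system \eqref{eq:NSC} becomes
\begin{equation}\label{eq:scaled}
\left\{\begin{array}{l}
D\rho=0\,,\qquad \dv u+\p_zw=0\\[1ex]
\ep\rho Du+i\rho u+\nabla p-\ep^2(\Delta+\p_z^2)u=0\\[1ex]
\ell^2\big(\ep\rho Dw-\ep^2(\Delta+\p_z^2)w\big)+\p_zp=0
\end{array}\right.
\end{equation}
in $\Omega$, with $\bu=0$ at $z=\pm1$. We call a field $\bu=(u,\ell w)$ \emph{admissible} if it satisfies this boundary condition and $\dv u+\p_zw=0$.

\begin{defin}\label{d:weak}
Let $\rho^{in}$ be bounded above and below by positive constants, and let $\bu^{in}\in L^2(\Omega)$. A \emph{finite energy weak solution} is a couple $(\rho,\bu)$, where $\inf\rho^{in}\le\rho\le\sup\rho^{in}$ and $\bu\in L^\infty_tL^2\cap L^2_tH^1_0$ is admissible, such that for almost every $t$:
\begin{enumerate}[(i)]
\item $\|\rho(t)\|_{L^2}=\|\rho^{in}\|_{L^2}$, and $\big[\int_\Omega\rho\phi\big]_0^t=\int_0^t\!\int_\Omega\rho D\phi$ for all smooth $\phi$;
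\item for all smooth admissible $\boldsymbol\varphi$,
\[
\Big[\int_\Omega\rho\bu\cdot\boldsymbol\varphi\Big]_0^t=\int_0^t\!\!\int_\Omega\Big(\rho\bu\cdot D\boldsymbol\varphi-\ep\nabla_{x,z}\bu:\nabla_{x,z}\boldsymbol\varphi-\frac1\ep(e_3\times\rho\bu)\cdot\boldsymbol\varphi\Big)\,;
\]
\item $\frac12\int_\Omega\rho|\bu|^2(t)+\ep\int_0^t\!\int_\Omega|\nabla_{x,z}\bu|^2\le\frac12\int_\Omega\rho^{in}|\bu^{in}|^2$.
\end{enumerate}
\end{defin}

These are the solutions given by the classical construction of \cite[Chapter 2]{Lions}. Our results apply to every one of them.

\subsection{Assumptions on the initial data}\label{ss:data}

We fix analytic functions $\rho_0$, $r_0$, an analytic vector field $V_0$ on $\T^2$, and two analytic layers $\theta_0^\pm(x,\zeta)$. We assume that
\[
\rho_0>0\,,\qquad \rho_0+\theta_0^\pm>0\,,\qquad \dv(\rho_0V_0)=0\,,\qquad \int_{\T^2}\rho_0V_0=0\,.
\]
The last two conditions express the geostrophic balance. We also assume one of the following:
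\begin{enumerate}[(A)]
\item $\rho_0$ is constant;
\item all the data are independent of $x_1$.
\end{enumerate}
In case (B) one has $V_0=v_0(x_2)e_1$. When $\rho_0(x_2)$ is not constant, such parallel flows are the only analytic ones with $\dv V=\dv(\rho_0V)=0$.

The initial density is
\begin{equation}\label{eq:rho-in}
\rho^{in}_\ep\,=\,\rho_0+\theta^{in}_\ep\,,\qquad\qquad
\theta^{in}_\ep\,:=\,\ep\,r_0(x)+\sum_\pm\theta_0^\pm\Big(x,\frac{1\mp z}\ep\Big)\,.
\end{equation}
For small $\ep$ it lies between two constants $0<\rho_*\le\rho^*$ independent of $\ep$. The choice $r_0=\theta_0^\pm=0$ is allowed, and it is the most important one.

\subsection{Statement of the main results}

The interior unknowns of the limit system are a velocity $V(t,x)$ and a density fluctuation $r(t,x)$. They solve
\begin{equation}\label{eq:interior}
\left\{\begin{array}{l}
\rho_0\big(\p_tV+V\cdot\nabla V\big)+\nabla q+rV^\perp=\rho_0\,\cF^\perp\\[1ex]
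\p_tr+V\cdot\nabla r=\cF\cdot\nabla\rho_0\\[1ex]
\dv V=\dv(\rho_0V)=0\,,\qquad \int_{\T^2}\rho_0V=0\\[1ex]
\cF=\frac12\sum_\pm\int_0^\infty(U^\pm-V)\dd\zeta-c(t)\,.
\end{array}\right.
\end{equation}
Here $\cF$ is the Ekman flux, and the vector $c(t)$ is the Lagrange multiplier of the zero mean condition. The density $R^\pm(t,x,\zeta)$ and the horizontal velocity $U^\pm(t,x,\zeta)$ in the two layers solve
\begin{equation}\label{eq:layer}
\left\{\begin{array}{l}
\p_tR^\pm+U^\pm\cdot\nabla R^\pm-\Big(\int_0^\zeta\dv U^\pm\Big)\,\p_\zeta R^\pm=0\\[1.5ex]
\p_\zeta^2U^\pm=\big(R^\pm U^\pm-\rho_0V\big)^\perp\\[1ex]
U^\pm_{|\zeta=0}=0\,,\qquad (R^\pm,U^\pm)\longrightarrow(\rho_0,V)\quad\text{as }\zeta\to+\infty\,.
\end{array}\right.
\end{equation}
The initial conditions are $(V,r,R^\pm)_{|t=0}=(V_0,r_0,\rho_0+\theta_0^\pm)$. We call a solution analytic if $V$, $r$ are analytic and $R^\pm-\rho_0$, $U^\pm-V$ are analytic layers.

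\begin{thm}\label{t:main}
Under the assumptions of Subsection \ref{ss:data}, there exist $T,\nu,C>0$ such that the following holds.
\begin{enumerate}[(1)]
\item System \eqref{eq:interior}--\eqref{eq:layer} has a unique analytic solution on $[0,T]$.
\item For small $\ep$ there are smooth admissible fields $\bu^{in}_\ep$ such that $\overline{u^{in}_\ep}-V_0$ is a constant vector of size $O(\ep)$, and
\[
\big|\bu^{in}_\ep-(V_0,0)\big|\,\le\,C\big(\ep+e^{-(1-|z|)/(C\ep)}\big)\,.
\]
\item Let $(\rho_\ep,\bu_\ep)$ be any finite energy weak solutions whose data $(\tilde\rho_\ep,\tilde\bu_\ep)$ satisfy
\begin{equation}\label{eq:close}
\tfrac12\rho^{in}_\ep\le\tilde\rho_\ep\le2\rho^{in}_\ep\,,\qquad\quad
\|\tilde\rho_\ep-\rho^{in}_\ep\|_{L^2(\Omega)}+\|\tilde\bu_\ep-\bu^{in}_\ep\|_{L^2(\Omega)}\le e^{-\nu/\ep}\,.
\end{equation}
Then, as $\ep\to0^+$, and for every $L>0$,
\begin{align*}
(\rho_\ep,\bu_\ep)&\longrightarrow\big(\rho_0,(V,0)\big)&&\text{in }L^\infty\big(0,T;L^2(\Omega)\big),\\
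(\rho_\ep,u_\ep)_{|z=\pm(1-\ep\zeta)}&\longrightarrow(R^\pm,U^\pm)&&\text{in }L^\infty\big(0,T;L^2(\T^2\times\,]0,L[)\big),\\
\frac{\overline{\rho_\ep}-\rho_0}\ep&\longrightarrow r+\frac12\sum_\pm\int_0^\infty(R^\pm-\rho_0)\dd\zeta&&\text{in }L^\infty\big(0,T;L^2(\T^2)\big).
\end{align*}
\end{enumerate}
\end{thm}

No smallness is required. The weak solutions, and the perturbations in \eqref{eq:close}, need not have any symmetry.

\begin{rmk}
If $\rho_0$ is constant and $\theta_0^\pm=0$, then $R^\pm\equiv\rho_0$ and $U^\pm$ is the usual Ekman spiral. Up to a gradient and a constant vector, $\rho_0\cF^\perp$ then equals $-\sqrt{\rho_0/2}\,V$. We recover \eqref{eq:classical}, with the additional term $rV^\perp$ found in \cite{FG,BF}.
\end{rmk}

\begin{rmk}
The limit system is dissipative. Taking the scalar product of the second equation in \eqref{eq:layer} with $U^\pm$, and of the first equation in \eqref{eq:interior} with $V$, gives
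\[
\frac{\rm d}{{\rm d}t}\int_{\T^2}\rho_0|V|^2+\sum_\pm\int_{\T^2}\int_0^\infty|\p_\zeta U^\pm|^2=0\,.
\]
\end{rmk}

Next we consider the fully non-homogeneous regime, with initial density exactly $\rho_0$. The damping in \eqref{eq:classical} corresponds to the decay rate $\Lambda:=(2\rho_0)^{-1/2}$.

\begin{thm}\label{t:memory}
Let $\rho_0=\rho_0(x_2)$ be even and non-constant, let $r_0=\theta_0^\pm=0$, and let $V_0=v_0(x_2)e_1$ with $v_0$ odd. Then the limit velocity in Theorem \ref{t:main} is $V=v(t,x_2)e_1$, where
\begin{equation}\label{eq:expansion}
v(t)\,=\,e^{-\Lambda t}v_0\,-\,\frac{11}{60}\,t^2\,\Lambda\,\frac{\rho_0'}{\rho_0}\,v_0^2\,+\,O(t^3)\,.
\end{equation}
In particular, the damping law $\p_tv+\Lambda v=0$ fails for every $v_0\not\equiv0$.

Moreover, for a given $\rho_0$, there is no map $\mathcal N$, even nonlinear and nonlocal, such that all these limits solve $\p_tv=\mathcal N(v)$ for small $t\ge0$.
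\end{thm}

The last statement concerns the layer equation \eqref{eq:layer} with a prescribed uniform outer flow. In that case every positive profile $R(\zeta)$ with the right limit at infinity is a steady state.

\begin{thm}\label{t:ill}
Take $\rho_0=2$ and $V=e_1$ in \eqref{eq:layer}. There are steady states $R(\zeta)$, with $R-2$ an analytic layer of arbitrarily small supremum, at which the linearised equation has the solutions
\[
\re\big(e^{in(x_2-\sigma t)}\vartheta(\zeta)\big)\,,\qquad n\in\mathbb N\,.
\]
Here $\im\sigma>0$, the function $\vartheta\not\equiv0$ is smooth and exponentially decaying, and both are independent of $n$.
\end{thm}

These solutions grow like $e^{nt\im\sigma}$. The linearised Cauchy problem is therefore ill-posed in Sobolev spaces, and in every Gevrey class of index larger than one.

\section{Uniform bounds and approximate solutions}\label{s:approx}

In this section $\ep$ is small, and constants never depend on it. We use the stretched variable $\xi=(1+z)/\ep$, so that $\p_\xi=\ep\p_z$.

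\subsection{The Ekman problem in a fluid column}

\begin{lemma}\label{l:Green}
There are $\kappa_0,C>0$, depending only on $\rho_*$ and $\rho^*$, with the following property. For $L\in[1,+\infty]$ and measurable $\varrho:\,]0,L[\,\to[\rho_*,\rho^*]$, the operator $\p_\xi^2-i\varrho:H^1_0\to H^{-1}$ is invertible. Its Green function is continuous, and
\[
|\cG(\xi,s)|\,\le\,C\,e^{-2\kappa_0|\xi-s|}\,.
\]
\end{lemma}

\begin{proof}
Since $|\alpha+i\beta|\ge(\alpha+\beta)/\sqrt2$ for $\alpha,\beta\ge0$, the Lax-Milgram lemma gives the invertibility. The continuity of $\cG$ follows from that of $s\mapsto\delta_s\in H^{-1}$.

Let $g=\cG(\cdot,s)$ and $\phi=2\kappa_0\min(|\xi-s|,n)$. Testing the equation of $g$ with the complex conjugate of $e^{2\phi}g$ yields
\[
\frac1{\sqrt2}\int e^{2\phi}\big(|g'|^2+\varrho|g|^2\big)\,\le\,4\kappa_0\int e^{2\phi}|g|\,|g'|+|g(s)|\,.
\]
For small $\kappa_0$ this gives $\|e^\phi g\|_{H^1}^2\le C|g(s)|\le C\|e^\phi g\|_{H^1}$. Hence $e^\phi g$ is bounded, and we let $n\to+\infty$.
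\end{proof}

Fix $\kappa\in\,]0,\kappa_0]$ smaller than the decay rates of $\theta_0^\pm$, and define the weight
\[
\omega(z)\,:=\,\ep+e^{-\kappa(1+z)/\ep}+e^{-\kappa(1-z)/\ep}\,.
\]
It satisfies $\ep\le\omega\le3$ and $\int_{-1}^1\omega\dd z\le C\ep$. As a function of $\xi$, it also satisfies $\omega(s)\le e^{\kappa|\xi-s|}\omega(\xi)$. For a weight $\varpi\in\{1,\omega\}$ we set
\[
|f|_\varpi\,:=\,\sup_z\ \varpi(z)^{-1}\,\|f(\cdot,z)\|_{C^{1/2}(\T^2)}\,.
\]
H\"older norms are used because $\PP$ is bounded on $C^{1/2}(\T^2)$.

Given $F(x,z)$ and $V(x)$, we look for $W(x,z)$ and $b(x)$ such that
\begin{gather}
\p_\xi^2W-i\rho^{in}_\ep W-\ep b=F\,,\label{eq:column}\\
W_{|z=\pm1}=-V\,,\qquad \overline W\ \text{ is independent of }x\,,\qquad \int_{\T^2}b=0\,.\label{eq:side}
\end{gather}

\begin{lemma}\label{l:column}
For smooth $(F,V)$, problem \eqref{eq:column}--\eqref{eq:side} has a unique solution $(W,b)=:\cS(F,V)$. It is smooth, and
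\begin{equation}\label{eq:column-est}
|W|_\omega+|\p_\xi W|_\omega+|b|_1\,\le\,C\big(|F|_\omega+|V|_1\big)\,.
\end{equation}
\end{lemma}

\begin{proof}
We first prove \eqref{eq:column-est} with suprema in $x$ in place of H\"older norms. By homogeneity, assume $|F|\le\omega$ and $|V|\le1$.

Let $W^0$ solve \eqref{eq:column} with $b=0$ and boundary value $-V$. Lift the boundary value by a multiple of $\omega-\ep$ and apply Lemma \ref{l:Green}: this gives $|W^0|\le C\omega$. The equation then bounds $\p_\xi^2W^0$, and interpolation on unit intervals gives $|\p_\xi W^0|\le C\omega$. In the same way, the solution of
\[
\p_\xi^2\chi-i\rho^{in}_\ep\chi=1\,,\qquad \chi_{|z=\pm1}=0
\]
satisfies $|\chi|+|\p_\xi\chi|\le C$.

Necessarily $W=W^0+\ep b\chi$. Hence $\overline W/\ep=\phi+b\gamma$, where $\phi:=\overline{W^0}/\ep$ and $\gamma:=\overline\chi$ are bounded. Testing the equation of $\chi$ with its conjugate gives $\im\gamma=\overline{\rho^{in}_\ep|\chi|^2}$. Averaging the same equation gives $|\overline{\rho^{in}_\ep\chi}|\ge1-C\ep\ge1/2$. By the Cauchy-Schwarz inequality,
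\[
\im\gamma\,\ge\,\frac1{4\rho^*}\,,\qquad\text{and therefore}\qquad \im\frac1\gamma\,\le\,-\frac1C\,.
\]
The last two conditions in \eqref{eq:side} thus have exactly one solution, namely
\[
b=\frac{c-\phi}\gamma\,,\qquad\qquad c=\Big(\int_{\T^2}\frac1\gamma\Big)^{-1}\int_{\T^2}\frac\phi\gamma\,,
\]
and this solution is bounded. Smoothness in $x$ follows from the smooth dependence of $W^0$ and $\chi$ on parameters.

Finally, conditions \eqref{eq:side} are invariant under translations in $x$. The increments of $(W,b)$ under a translation by $h$ therefore solve the same problem. Its data are the increments of $(F,V)$, with the additional source $i\big(\rho^{in}_\ep(\cdot+h)-\rho^{in}_\ep\big)W(\cdot+h)=O(|h|\omega)$. This gives the H\"older bound.
\end{proof}

\subsection{Spaces of formal series}

We work with formal series in $t$ and in an auxiliary variable $\mu$,
\[
f\,=\,\sum_{j,n\ge0}f_{j,n}(x,z)\,\frac{t^j}{j!}\,\mu^n\,,
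\]
with smooth coefficients. The variable $\mu$ will replace $\ep$ wherever $\ep$ multiplies a derivative in $t$ or $x$. Put $\p^\alpha=\p_1^{\alpha_1}\p_2^{\alpha_2}\p_\xi^{\alpha_3}$. For parameters $a,\tau\in\,]0,1]$ and $s\in\{2,3\}$, define
\[
\|f\|_{s,\varpi}\,:=\,\sup_{j,n,\alpha}\ \frac{(M+1)^s}{M!}\,\tau^{j+2n}\,a^{|\alpha|}\,|\p^\alpha f_{j,n}|_\varpi\,,\qquad\quad M:=j+n+|\alpha|\,.
\]
We denote the corresponding Banach spaces by $X_s$ for $\varpi=1$, and by $Y_s$ for $\varpi=\omega$. The inclusions $X_3\subset X_2$, $Y_3\subset Y_2$, $Y_s\subset X_s$ and $\ep X_s\subset Y_s$ are uniformly bounded. We also set
\[
\cI f\,:=\,\frac1\ep\int_{-1}^zf\dd z'\,.
\]

\begin{lemma}\label{l:algebra}
The following bounds are uniform in $\ep$, $a$ and $\tau$.
\begin{enumerate}[(i)]
\item The product maps $X_s\times X_s$ into $X_s$, and $X_s\times Y_s$ into $Y_s$.
\item The derivatives $\p_1,\p_2,\p_\xi$ map $X_3$ into $X_2$ with norm at most $1/a$, and $\p_t$ does so with norm at most $1/\tau$.
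\item The operator $\int_0^t$ and the multiplication by $\mu$ map $X_2$ into $X_3$, with norms at most $8\tau$ and $8\tau^2$ respectively.
\item The operator $\cI$ maps $Y_s$ into $X_s$, and $\PP$ is bounded on the elements of $X_s$ which are independent of $z$.
\end{enumerate}
Items (ii) and (iii) hold also with $Y$ in place of $X$.
\end{lemma}

\begin{proof}
In the Leibniz formula for $\p^\alpha(fg)_{j,n}$, group the terms for which $j'+n'+|\alpha'|=M'$. Their coefficients $\binom j{j'}\binom\alpha{\alpha'}$ add up to at most $\binom M{M'}$. So (i) follows from
\[
\sum_{M'=0}^M\frac{(M+1)^s}{(M'+1)^s(M-M'+1)^s}\,\le\,C\,.
\]
The numbers $m_s(M)=(M+1)^s/M!$ satisfy $m_2(M)\le m_3(M+1)\le8\,m_2(M)$, which gives (ii) and (iii). For (iv), use $\int\omega\dd z\le C\ep$ when $\alpha_3=0$. When $\alpha_3\ge1$, use $\p_\xi\cI f=f$ and $m_s(M+1)\le8\,m_s(M)$.
\end{proof}

By the assumptions on the data, there are $A,a_0>0$ such that $|\p^\alpha\theta^{in}_\ep|_\omega\le A\,|\alpha|!\,a_0^{-|\alpha|}$. The same bound holds with weight $1$ for $\rho^{in}_\ep$, $\rho_0$, $1/\rho_0$ and $V_0$. For $a\le a_0/2$, these functions are thus uniformly bounded in $Y_3$ and $X_3$ respectively.

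\begin{lemma}\label{l:solver}
If $a$ is small enough, then $\cS$, acting on each coefficient, is bounded on $Y_3\times X_3$, uniformly in $\ep$ and $\tau$.
\end{lemma}

\begin{proof}
Let $(W,b)=\cS(F,V)$, and let $\mathfrak f$ be the norm of $(F,V)$. Let $\mathfrak n<+\infty$ be the norm of $(W,b)$ computed over the indices $M\le M_0$ only.

If $\alpha_3=0$, then $(\p^\alpha W,\p^\alpha b)=\cS\big(\p^\alpha F+i[\p^\alpha,\rho^{in}_\ep]W,\p^\alpha V\big)$. By the Leibniz formula, the contribution of the commutator to the norm is at most
\[
A\,\mathfrak n\sum_{k=1}^M\Big(\frac a{a_0}\Big)^k\Big(\frac{M+1}{M-k+1}\Big)^3\,\le\,A\,\mathfrak n\sum_{k\ge1}(k+1)^3\Big(\frac a{a_0}\Big)^k\,\le\,Ca\,\mathfrak n\,.
\]
Hence \eqref{eq:column-est} bounds all the terms of $\mathfrak n$ with $\alpha_3\le1$ by $C(\mathfrak f+a\mathfrak n)$.

For $\alpha_3\ge2$ we use $\p_\xi^2W=i\rho^{in}_\ep W+\ep b+F$. The product estimate, which involves only lower indices, bounds these terms by $Ca^2(\mathfrak f+\mathfrak n)$. For small $a$ we obtain $\mathfrak n\le C\mathfrak f$, with $C$ independent of $M_0$.
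\end{proof}

The parameter $a$ is fixed from now on.

\subsection{Manipulation of the system}

We look for a solution of the form
\begin{equation}\label{eq:ansatz}
\rho=\rho_0+\theta\,,\qquad u=V+W\,,\qquad w=-\ep\dv\cI W\,.
\end{equation}
The field $V$ is geostrophic, while $\theta$ and $W$ are of size $\omega$. The auxiliary unknown $b$ is the force exerted on $V$. Both $V$ and $b$ are independent of $z$. In case (B) all the unknowns are independent of $x_1$. Define
\begin{align*}
\cD&:=\p_t+u\cdot\nabla-(\dv\cI W)\,\p_\xi\,,\qquad\qquad Q:=\mu\dv\cI W\,,\\
p_1&:=\frac{\ell^2}\ep\,\mu\,\Big[\cI\big(\ep(\mu\rho\cD Q-\mu^2\Delta Q)\big)-\ep\mu\dv W\Big]\,,\\
H&:=\mu\rho\cD W+\mu\rho\,W\cdot\nabla V+\mu\theta\,(\p_tV+V\cdot\nabla V)-\mu^2\Delta W+\nabla p_1\,,
\end{align*}
and the three residuals
\begin{align*}
E_1&:=\cD\theta+W\cdot\nabla\rho_0\,,\\
E_2&:=\p_\xi^2W-i\rho W-i\theta V-\ep b-H\,,\\
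E_3&:=\rho_0\p_tV-\PP\big(b+\mu\Delta V-\rho_0V\cdot\nabla V\big)\,.
\end{align*}

\begin{lemma}\label{l:reduction}
Let $(\theta,W,V,b)$ be smooth functions which satisfy \eqref{eq:side} and $\rho_0V=\PP(\rho_0V)$, and set $\mu=\ep$. Then the field $\bu$ given by \eqref{eq:ansatz} is admissible. For a suitable pressure, \eqref{eq:scaled} holds with an error $E_1$ in the mass equation, an error $\ep E_3-E_2$ in the horizontal momentum equation, and no error in the vertical one.
\end{lemma}

\begin{proof}
In both cases (A) and (B), the condition on $\rho_0V$ implies $\dv V=0$ and $V\cdot\nabla\rho_0=0$. The field $w$ vanishes at $z=1$ because $\overline W$ is independent of $x$. So $\bu$ is admissible, $\cD=D$ and $D\rho=E_1$.

Since $\rho_0V$ is divergence-free with zero mean, we can write $-i\rho_0V=\nabla P$. The field $b+\ep\Delta V-\rho_0V\cdot\nabla V$ has zero mean, so its image under ${\rm Id}-\PP$ is a gradient $\nabla q$. Thus
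\[
\rho_0(\p_tV+V\cdot\nabla V)-\ep\Delta V+\nabla q\,=\,b+E_3\,.
\]
Take $p=P+\ep q+p_1$. Then the left-hand side of the horizontal equation equals
\[
\ep(b+E_3)+H+i\rho W+i\theta V-\p_\xi^2W\,=\,\ep E_3-E_2\,.
\]
Finally, $Q=-w$ and $\p_\xi Q=\ep\dv W$. Therefore $\p_zp=-\ell^2\big(\ep\rho Dw-\ep^2\Delta w-\p_\xi^2w\big)$, which is the vertical equation.
\end{proof}

\begin{prop}\label{p:formal}
There is $\tau>0$, independent of $\ep$, and there are series $\theta,W\in Y_3$ and $V,b\in X_3$, with uniformly bounded norms, such that $E_1=E_2=E_3=0$. They satisfy \eqref{eq:side}, $\rho_0V=\PP(\rho_0V)$, and $(\theta,V)_{|t=0}=(\theta^{in}_\ep,V_0)$.
\end{prop}

\begin{proof}
It is enough to find a fixed point of the map $(\theta,V,W,b)\mapsto(\hat\theta,\hat V,\hat W,\hat b)$ given by
\begin{align*}
\hat\theta&=\theta^{in}_\ep-\int_0^t\big(W\cdot\nabla\rho_0+u\cdot\nabla\theta-(\dv\cI W)\,\p_\xi\theta\big)\,,\\
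\hat V&=V_0+\frac1{\rho_0}\int_0^t\PP\big(b+\mu\Delta V-\rho_0V\cdot\nabla V\big)\,,\\
(\hat W,\hat b)&=\cS\big(i\theta V+i(\theta-\theta^{in}_\ep)W+H\,,\,V\big)\,.
\end{align*}
This map preserves the independence of $x_1$ in case (B). All norms below are those of $Y_3\times X_3$. Let $K-1$ be a uniform bound for the norm of $\cS(i\theta^{in}_\ep V_0,V_0)$, and consider the closed set
\[
\big\|(\theta-\theta^{in}_\ep,V-V_0)\big\|\le\sqrt\tau\,,\qquad\qquad \|(W,b)\|\le K\,.
\]
Every term of the map is a multilinear expression in the unknowns. On this set, its size and its Lipschitz constant are therefore controlled by Lemma \ref{l:algebra}.

The two integrands are bounded in $Y_2$ and $X_2$; here we write $\mu\Delta V=\dv(\mu\nabla V)$. So the two integrals have size and Lipschitz constant $O(\tau)$.

On $X_3$ and $Y_3$, the operator $\mu\nabla$ has norm $O(\tau^2)$, while $\mu\p_t$ and $\mu\cD$ have norm $O(\tau)$. Each of the first four terms of $H$ contains such an operator and a factor of weight $\omega$. The bracket in the definition of $p_1$ is bounded in $X_3$, and $\ell^2/\ep\le C\ep$, so $\nabla p_1$ is $O(\tau^2)$ in $Y_3$. This is the only place where the thinness of the domain is needed. Altogether, $H$ has size and Lipschitz constant $O(\tau)$ in $Y_3$.

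It follows that $\|(\hat\theta-\theta^{in}_\ep,\hat V-V_0)\|\le C\tau$ and $\|(\hat W,\hat b)\|\le K-1+C\sqrt\tau$. So the set is invariant for small $\tau$. For two of its points, let $d_1$ be the distance between the components $(\theta,V)$, and $d_2$ the distance between the components $(W,b)$. The distances between their images satisfy
\[
\hat d_1\le C\tau\,(d_1+d_2)\,,\qquad\qquad \hat d_2\le C\big(d_1+\sqrt\tau\,d_2\big)\,.
\]
For small $\tau$, the map is thus a contraction for the distance $d_1+\sqrt\tau\,d_2$.
\end{proof}

\subsection{Cut-off of the series}

The series need not converge in $\mu$. We truncate them at an order proportional to $1/\ep$.

\begin{prop}\label{p:approx}
There are $T_0,\nu,C>0$ and smooth functions $(\theta_\ep,W_\ep,V_\ep,b_\ep)$, defined for $t\in[0,T_0]$, which satisfy the hypotheses of Lemma \ref{l:reduction} and $(\theta_\ep,V_\ep)_{|t=0}=(\theta^{in}_\ep,V_0)$. For all $k$ and $\alpha$, with $m=k+|\alpha|$,
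\begin{equation}\label{eq:bounds}
\big|\p_t^k\p^\alpha(\theta_\ep,W_\ep)\big|\le C^{1+m}\,m!\,\omega\,,\qquad\qquad
\big|\p_t^k\p^\alpha(V_\ep,b_\ep)\big|\le C^{1+m}\,m!\,.
\end{equation}
Their residuals, computed with $\mu=\ep$, satisfy $|E_1|+|E_2|+|E_3|\le Ce^{-\nu/\ep}$.
\end{prop}

\begin{proof}
Put $T_0=\tau/12$ and $N=\lfloor\tau^2/(48\ep)\rfloor$. Let $f$ be a series of degree at most $4N$ in $\mu$, with $\|f\|_{2,\varpi}\le1$. We use the inequality $(j+n+m)!\le3^{j+n+m}\,j!\,n^n\,m!$. For $0\le t\le T_0$ and $n\le4N$, it gives
\begin{equation}\label{eq:sum}
\frac{t^j}{j!}\,\ep^n\,|\p^\alpha f_{j+k,n}|_\varpi\,\le\,C^m\,m!\,\Big(\frac{3t}\tau\Big)^j\Big(\frac{3n\ep}{\tau^2}\Big)^n\,\le\,C^m\,m!\;4^{-j-n}\,.
\end{equation}
So $f$ can be evaluated at $\mu=\ep$. The evaluation commutes with products, with derivatives, and with $\cI$ and $\PP$.

In the series of Proposition \ref{p:formal}, keep only the terms with $n\le N$; this does not increase the norms. Their values at $\mu=\ep$ define $(\theta_\ep,W_\ep,V_\ep,b_\ep)$, and \eqref{eq:bounds} follows from \eqref{eq:sum}. The side conditions are linear and hold for each coefficient, so they are preserved. The same is true of the initial conditions.

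The residuals of the truncated series are bounded in $X_2$ by Lemma \ref{l:algebra}; the term $\p_\xi^2W$ is bounded thanks to \eqref{eq:column}. They contain no power $\mu^n$ with $n\le N$, because the full series solve the equations. They are at most cubic in the unknowns, with explicit factors of degree at most $4$ in $\mu$. Their degree is thus at most $3N+4\le4N$. By \eqref{eq:sum}, their values are $O(4^{-N})$.
\end{proof}

We denote by $(\rho^a,\bu^a)$ the fields \eqref{eq:ansatz} built from these functions, and we define
\[
\bu^{in}_\ep\,:=\,\bu^a(0)\,.
\]
We have $\rho^a(0)=\rho^{in}_\ep$. Item (2) of Theorem \ref{t:main} follows from \eqref{eq:side} and \eqref{eq:bounds}.

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\subsection{Stability of the approximate solutions}

\begin{prop}\label{p:stab}
There is $T\in\,]0,T_0]$ such that every finite energy weak solution $(\rho,\bu)$ with data as in \eqref{eq:close} satisfies
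\[
\|\rho-\rho^a\|_{L^\infty(0,T;L^2)}+\|\bu-\bu^a\|_{L^\infty(0,T;L^2)}\,\le\,Ce^{-\nu/(2\ep)}\,.
\]
\end{prop}

\begin{proof}
Let $\rho'=\rho-\rho^a$ and $\bu'=(u',\ell w')=\bu-\bu^a$, and set
\[
\cE\,:=\,\frac12\int_\Omega\big(\rho|\bu'|^2+|\rho'|^2\big)\,.
\]
In Definition \ref{d:weak} take $\boldsymbol\varphi=\bu^a$, $\phi=|\bu^a|^2/2$ and $\phi=\rho^a$. Combining the resulting identities with the energy inequality and the conservation of $\|\rho\|_{L^2}$, we obtain
\begin{multline*}
\cE(t)+\ep\int_0^t\|\nabla_{x,z}\bu'\|_{L^2}^2\,\le\,\cE(0)-\int_0^t\!\!\int_\Omega\rho'\,D\rho^a\\
-\int_0^t\!\!\int_\Omega\bu'\cdot\Big(\rho D\bu^a+\frac1\ep\,e_3\times\rho\bu^a-\ep(\Delta+\p_z^2)\bu^a\Big)\,.
\end{multline*}
Write $D=D^a+D'$, where $D^a$ is the material derivative of $\bu^a$ and $D'=u'\cdot\nabla+w'\p_z$. By Lemma \ref{l:reduction}, $D\rho^a=E_1+D'\rho^a$. By the same lemma, the last bracket equals
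\[
\rho'\Big(D^a\bu^a+\frac1\ep\,e_3\times\bu^a\Big)+\rho\,D'\bu^a+\Big(E_3-\frac{E_2}\ep\,,\,0\Big)\,,
\]
up to a pressure term which is orthogonal to $\bu'$.

By \eqref{eq:bounds}, the functions $\bu^a$, $D^a\bu^a$, $\nabla\bu^a$ and $\nabla\rho^a$ are uniformly bounded. Moreover,
\[
|\p_z\bu^a|+|\p_z\rho^a|\,\le\,\frac{C\omega}\ep\,\le\,\frac C{1-|z|}\,.
\]
The Hardy inequality and the divergence-free condition give
\[
\Big\|\frac{w'}{1-|z|}\Big\|_{L^2}\,\le\,C\|\p_zw'\|_{L^2}\,=\,C\|\dv u'\|_{L^2}\,.
\]
Since $\rho_*/2\le\rho\le2\rho^*$, the two space integrals on the right-hand side are bounded by
\[
\frac C\ep\,\cE+C\sqrt\cE\,\|\nabla u'\|_{L^2}+\frac C\ep\,e^{-\nu/\ep}\sqrt\cE\;\le\;\ep\|\nabla u'\|_{L^2}^2+\frac{K_1}\ep\big(\cE+e^{-2\nu/\ep}\big)\,.
\]
The constant $K_1$ is uniform on $[0,T_0]$. The Gr\"onwall lemma gives $\cE(t)\le Ce^{(K_1t-2\nu)/\ep}$, and we take $T=\min(T_0,\nu/K_1)$.
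\end{proof}

An exponentially small error remains negligible after rescaling the layers or dividing by $\ep$. So it suffices to prove the convergences of Theorem \ref{t:main} for $(\rho^a,\bu^a)$.

\subsection{Passage to the limit}

Let $(\theta_\ep^\pm,W_\ep^\pm)(t,x,\zeta)$ be the values of $(\theta_\ep,W_\ep)$ at $z=\pm(1-\ep\zeta)$. By \eqref{eq:bounds} and the Ascoli theorem, every sequence $\ep\to0^+$ has a subsequence along which
\[
(\theta_\ep^\pm,W_\ep^\pm)\to(\theta^\pm,W^\pm)\,,\qquad (V_\ep,b_\ep)\to(V,b)\,,\qquad
\overline{W_\ep}/\ep\to c(t)\,,\qquad \overline{\theta_\ep}/\ep\to S\,,
\]
locally uniformly with all derivatives. The limits $V,b,c,S$ are analytic, and $\theta^\pm,W^\pm$ are analytic layers. We introduce the notation $\langle f\rangle=\frac12\sum_\pm\int_0^\infty f^\pm\dd\zeta$, and we define
\[
R^\pm:=\rho_0+\theta^\pm\,,\qquad U^\pm:=V+W^\pm\,,\qquad r:=S-\langle\theta\rangle\,,\qquad \cF:=\langle W\rangle-c\,.
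\]
The initial conditions follow from \eqref{eq:rho-in}, and the constraints on $V$ pass to the limit. For $\zeta\le1/\ep$ we have $|\theta_\ep^\pm W_\ep^\pm|\le C(\ep^2+e^{-2\kappa\zeta})$. Dominated convergence thus gives
\begin{equation}\label{eq:product}
\overline{\theta_\ep W_\ep}\,/\ep\;\longrightarrow\;\langle\theta W\rangle\,.
\end{equation}
Observe also that $|H|\le C\ep\omega$, again by \eqref{eq:bounds}.

\paragraph{The layers.}
Since $\overline{W_\ep}$ is independent of $x$, near either wall we have
\[
w^a\p_z\,=\,-\Big(\int_0^\zeta\dv W_\ep^\pm\Big)\,\p_\zeta\,.
\]
Letting $\ep\to0^+$ in $E_1$ and $E_2$ gives the transport equation in \eqref{eq:layer}, together with
\begin{equation}\label{eq:Wpm}
\p_\zeta^2W^\pm=i\rho_0W^\pm+i\theta^\pm(V+W^\pm)\,,\qquad\qquad W^\pm_{|\zeta=0}=-V\,.
\end{equation}
This is the rest of \eqref{eq:layer}.

\paragraph{The mass equation.}
In conservative form,
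\[
E_1\,=\,\p_t\theta_\ep+W_\ep\cdot\nabla\rho_0+\dv(\theta_\ep u^a)+\p_z(\theta_\ep w^a)\,.
\]
We average in $z$, divide by $\ep$ and use \eqref{eq:product}. This gives
\[
\p_tS+c\cdot\nabla\rho_0+\dv\big(SV+\langle\theta W\rangle\big)=0\,.
\]
On the other hand, integrating the transport equations in \eqref{eq:layer} over $\zeta$ gives
\[
\p_t\langle\theta\rangle+\langle W\rangle\cdot\nabla\rho_0+\dv\big(\langle\theta\rangle V+\langle\theta W\rangle\big)=0\,.
\]
The difference of these two identities is $\p_tr+V\cdot\nabla r=\cF\cdot\nabla\rho_0$.

\paragraph{The momentum equation.}
We average $E_2$ in $z$ and divide by $\ep$. In the limit,
\[
-\frac12\sum_\pm\p_\zeta W^\pm_{|\zeta=0}-i\rho_0c-iSV-i\langle\theta W\rangle-b=0\,.
\]
Integrating \eqref{eq:Wpm} over $\zeta$ shows that the first term equals $i\rho_0\langle W\rangle+i\langle\theta\rangle V+i\langle\theta W\rangle$. Hence
\[
b\,=\,\rho_0\cF^\perp-rV^\perp\,.
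\]
The limit of $E_3$ reads $\rho_0\p_tV=\PP(b-\rho_0V\cdot\nabla V)$. Since $b-\rho_0V\cdot\nabla V$ has zero mean, this is the first equation in \eqref{eq:interior}. We have obtained an analytic solution of the limit system on $[0,T_0]$.

\subsection{Uniqueness and conclusion}

Consider any analytic solution. The mean of the momentum equation gives $\int_{\T^2}(\rho_0\cF-rV)=0$, which expresses $c$ in terms of the other unknowns. The pressure is eliminated by applying $\PP$.

Suppose that the time derivatives of $(V,r,R^\pm)$ at $t=0$ are known up to order $J$. Differentiate \eqref{eq:Wpm} in time and apply Lemma \ref{l:Green} with $L=+\infty$. This determines the time derivatives of $U^\pm$ at $t=0$ up to order $J$, and hence those of $\cF$. The evolution equations then determine the derivatives of $(V,r,R^\pm)$ of order $J+1$. By induction and analyticity in time, the solution is unique.

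Consequently the whole family converges, and not only a subsequence. By \eqref{eq:bounds}, the functions $\theta_\ep$, $W_\ep$ and $\ell w^a$ are $O(\sqrt\ep)$ in $L^\infty_tL^2(\Omega)$. The three convergences in item (3) therefore hold for $(\rho^a,\bu^a)$, and Proposition \ref{p:stab} transfers them to the weak solutions. Theorem \ref{t:main} is proved. \qed

\section{Properties of the limit system}\label{s:limit}

Throughout this section we write
\[
k=\sqrt{\rho_0/2}\,,\qquad\qquad \Phi(\zeta)=1-e^{-(1+i)k\zeta}
\]
for the classical Ekman spiral. It satisfies $\p_\zeta^2\Phi-i\rho_0\Phi=-i\rho_0$ and $\Phi(0)=0$.

\subsection{Proof of Theorem \ref{t:memory}}

By construction the solution is independent of $x_1$, and $V=v(t,x_2)e_1$. The system and the data are invariant under the exchange of the two walls. They are also invariant under $(x,V,U^\pm,c)\mapsto(-x,-V,-U^\pm,-c)$. By uniqueness, the two layers share the same profile $(\rho_0+\theta,U)$, the function $v$ is odd, and $c=0$. The first component of the momentum equation is then
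\[
\p_tv\,=\,-\im\int_0^\infty(U-v)\dd\zeta\,.
\]

Write $U=v\Phi+Z$, so that $\p_\zeta^2Z-i\rho_0Z=i\theta U$ and $Z_{|\zeta=0}=0$. Multiplying by $\Phi$ and integrating by parts twice gives $\rho_0\int Z=-\int\theta U\Phi$. Since $\im\int(\Phi-1)=1/(2k)=\Lambda$, we obtain the exact identity
\begin{equation}\label{eq:exact}
\p_tv+\Lambda v\,=\,\frac1{\rho_0}\im\int_0^\infty\theta\,U\,\Phi\dd\zeta\,.
\end{equation}

At $t=0$ we have $\theta=0$ and $U=v_0\Phi$. The transport equation then gives $\p_t\theta_{|t=0}=-\rho_0'\,v_0\im\Phi$. With $s=k\zeta$, we compute
\begin{align*}
\int_0^\infty\im\Phi\;\im(\Phi^2)\dd\zeta
&=\frac1k\int_0^\infty e^{-s}\sin s\,\big(2e^{-s}\sin s-e^{-2s}\sin2s\big)\dd s\\
&=\frac1k\Big(\frac14-\frac1{15}\Big)\,=\,\frac{11}{30}\,\Lambda\,.
\end{align*}
So the right-hand side of \eqref{eq:exact} equals $-\frac{11}{30}\,t\,\Lambda\,(\rho_0'/\rho_0)\,v_0^2+O(t^2)$. Integration in time gives \eqref{eq:expansion}. If $v_0\not\equiv0$, then $\rho_0'v_0^2\not\equiv0$ by analyticity, and the damping law fails.

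Finally, suppose that a map $\mathcal N$ as in the statement exists. Identity \eqref{eq:exact} at $t=0$ shows that $\mathcal N(v_0)=-\Lambda v_0$ for every odd analytic $v_0$. Each $v(t)$ is again odd and analytic. Hence $\p_tv=-\Lambda v$ for small $t$, which contradicts \eqref{eq:expansion}. \qed

\subsection{Proof of Theorem \ref{t:ill}}

The instability comes from the resonance of two density interfaces which move at the same speed. This mechanism is classical for multilayer viscous flows \cite{Li}. Here $\rho_0=2$, so that $k=1$.

\paragraph{The eigenvalue problem.}
Consider profiles $R(\zeta)\in[1,3]$ with $R-2\in L^1$. Let $\cG_R$ be the Green function of Lemma \ref{l:Green} on the half-line. The steady velocity is
\[
U_R(\zeta)\,=\,\Phi(\zeta)+i\int_0^\infty\cG_R(\zeta,s)\,\big(R(s)-2\big)\,\Phi(s)\dd s\,.
\]
We define the real-valued functions
\[
v_R:=\im U_R\,,\qquad\qquad K_R(\zeta,s):=\int_0^\zeta\im\big(i\,\cG_R(\zeta',s)\,U_R(s)\big)\dd\zeta'\,.
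\]
They are bounded and continuous. The resolvent identity
\[
\cG_R-\cG_{\tilde R}=i\,\cG_R\,(R-\tilde R)\,\cG_{\tilde R}
\]
and Lemma \ref{l:Green} show that they depend continuously, in the uniform norm, on $R-2\in L^1$.

A small variation $\theta$ of $R$ changes $\int_0^\zeta\im U$ by $\int K_R(\zeta,s)\theta(s)\dd s$, at first order. For smooth $R$ and perturbations independent of $x_1$, the linearised equation is therefore
\[
\p_t\theta+v_R\,\p_2\theta-R'\,\p_2\int_0^\infty K_R(\cdot,s)\,\theta(s)\dd s=0\,.
\]
It has the solutions claimed in the theorem, with $\vartheta=R'\psi/(v_R-\sigma)$, as soon as $\im\sigma>0$ and there is a bounded continuous $\psi\not\equiv0$ such that
\begin{equation}\label{eq:Fredholm}
\psi(\zeta)\,=\,\int_0^\infty K_R(\zeta,s)\,\psi(s)\,\frac{\dd R(s)}{v_R(s)-\sigma}\,.
\end{equation}
By Fredholm's theorem, such a $\psi$ exists if and only if $\sigma$ is a zero of
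\[
d_R(\sigma)\,:=\,\sum_{n\ge0}\frac{(-1)^n}{n!}\int\det\big[K_R(s_j,s_l)\big]_{j,l\le n}\ \prod_{j=1}^n\frac{\dd R(s_j)}{v_R(s_j)-\sigma}\,.
\]
By the Hadamard inequality, this series converges locally uniformly in $\{\im\sigma>0\}$ for every $R$ of bounded variation.

\paragraph{Two interfaces.}
For $R\equiv2$ we have $v_R=e^{-\zeta}\sin\zeta$, which has a strict maximum at $\pi/4$. With $\lambda=1+i$, the Green function is
\[
\cG_R(\zeta,s)=-\frac1{2\lambda}\Big(e^{-\lambda|\zeta-s|}-e^{-\lambda(\zeta+s)}\Big)\,,\qquad\text{whence}\qquad
K_R(s,s)=-\frac14\im\big(\Phi(s)^3\big)\,.
\]
Now $\Phi(\pi/4)=1-\beta+i\beta$, with $\beta=e^{-\pi/4}/\sqrt2<1/2$. Its argument lies in $]0,\pi/4[$, so $K_R(\pi/4,\pi/4)<0$. We can thus choose $\zeta_1<\pi/4<\zeta_2^0$, close to $\pi/4$, such that
\[
v_R(\zeta_1)=v_R(\zeta_2^0)\,,\qquad v_R'(\zeta_2^0)<0\,,\qquad K_R(\zeta_1,\zeta_2^0)\,K_R(\zeta_2^0,\zeta_1)>0\,.
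\]

Next take $R=2+\eta\,\mathbf 1_{]\zeta_1,\zeta_2[}$, with $\eta>0$ small and $\zeta_2$ close to $\zeta_2^0$. Then $\dd R=\eta_1\delta_{\zeta_1}+\eta_2\delta_{\zeta_2}$, where $\eta_1=-\eta_2=\eta$. The determinant reduces to
\[
d_R(\sigma)=\frac{\det(B-\sigma\,{\rm Id})}{\big(v_R(\zeta_1)-\sigma\big)\big(v_R(\zeta_2)-\sigma\big)}\,,\qquad\quad
B_{jl}:=v_R(\zeta_j)\,\delta_{jl}-\eta_l\,K_R(\zeta_j,\zeta_l)\,.
\]
For $\eta=0$, the difference $B_{11}-B_{22}$ changes sign as $\zeta_2$ crosses $\zeta_2^0$. By continuity, for every small $\eta$ we can choose $\zeta_2$ close to $\zeta_2^0$ so that $B_{11}=B_{22}$. In addition,
\[
B_{12}B_{21}\,=\,-\eta^2\,K_R(\zeta_1,\zeta_2)\,K_R(\zeta_2,\zeta_1)\,<\,0\,.
\]
So the real matrix $B$ has an eigenvalue in the upper half-plane, and this eigenvalue is a zero of $d_R$.

\paragraph{Smoothing.}
For $h>0$, define
\[
R_h(\zeta)\,:=\,2+\frac\eta2\Big(\tanh\frac{\zeta-\zeta_1}h-\tanh\frac{\zeta-\zeta_2}h\Big)\,.
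\]
Then $R_h-2$ is an analytic layer with values in $[0,\eta]$. As $h\to0^+$, we have $R_h-R\to0$ in $L^1$. Moreover $\dd R_h\to\dd R$ against bounded continuous functions, with total variations at most $2\eta$.

Each term of the series $d_{R_h}$ thus converges to the corresponding term of $d_R$, and the Hadamard bound is uniform in $h$. Therefore $d_{R_h}\to d_R$ locally uniformly in $\{\im\sigma>0\}$. Since $d_R\not\equiv0$, the Hurwitz theorem gives a zero of $d_{R_h}$ in the upper half-plane for small $h$.

Let $\psi$ be the corresponding solution of \eqref{eq:Fredholm}. The function $\vartheta=R_h'\psi/(v_{R_h}-\sigma)$ decays exponentially. It is not identically zero, because $\psi=\int K_{R_h}(\cdot,s)\vartheta(s)\dd s$. This integral operator gains derivatives, so $\vartheta$ is smooth. As $\eta$ is arbitrarily small, Theorem \ref{t:ill} is proved. \qed

{\small
\begin{thebibliography}{99}

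\bibitem{AG} P. Az\'erad, F. Guill\'en: \emph{Mathematical justification of the hydrostatic approximation in the primitive equations of geophysical fluid dynamics}. SIAM J. Math. Anal. \textbf{33} (2001).

\bibitem{BFP} E. Bocchi, F. Fanelli, C. Prange: \emph{Anisotropy and stratification effects in the dynamics of fast rotating compressible fluids}. Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{39} (2022).

\bibitem{BK} L. Boutet de Monvel, P. Kr\'ee: \emph{Pseudo-differential operators and Gevrey classes}. Ann. Inst. Fourier \textbf{17} (1967).

\bibitem{BF} M. Bravin, F. Fanelli: \emph{Fast rotating non-homogeneous fluids in thin domains and the Ekman pumping effect}. J. Math. Fluid Mech. \textbf{25} (2023); arXiv:2205.14524.

\bibitem{BF2} M. Bravin, F. Fanelli: \emph{Global existence for non-homogeneous incompressible inviscid fluids in presence of Ekman pumping}. arXiv:2402.12592.

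\bibitem{BDGV} D. Bresch, B. Desjardins, D. G\'erard-Varet: \emph{Rotating fluids in a cylinder}. Discrete Contin. Dyn. Syst. \textbf{11} (2004).

\bibitem{CDGG} J.-Y. Chemin, B. Desjardins, I. Gallagher, E. Grenier: \emph{Mathematical geophysics}. Oxford University Press, 2006.

\bibitem{CFG} J.-Y. Chemin, F. Fanelli, I. Gallagher: \emph{Ekman boundary layers in a domain with topography}. arXiv:2407.17050.

\bibitem{FG} F. Fanelli, I. Gallagher: \emph{Asymptotics of fast rotating density-dependent incompressible fluids in two space dimensions}. Rev. Mat. Iberoam. \textbf{35} (2019).

\bibitem{Ge} P. G\'erard: \emph{Remarques sur l'analyse semi-classique de l'\'equation de Schr\"odinger non lin\'eaire}. S\'eminaire \'Equations aux D\'eriv\'ees Partielles, \'Ecole Polytechnique, 1992--1993.

\bibitem{GV} D. G\'erard-Varet: \emph{Highly rotating fluids in rough domains}. J. Math. Pures Appl. \textbf{82} (2003).

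\bibitem{GVD} D. G\'erard-Varet, E. Dormy: \emph{On the ill-posedness of the Prandtl equation}. J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem{GM} E. Grenier, N. Masmoudi: \emph{Ekman layers of rotating fluids, the case of well prepared initial data}. Comm. Partial Differential Equations \textbf{22} (1997).

\bibitem{Lax} P. D. Lax: \emph{Nonlinear hyperbolic equations}. Comm. Pure Appl. Math. \textbf{6} (1953).

\bibitem{Li} C.-H. Li: \emph{Instability of three-layer viscous stratified fluids}. Phys. Fluids \textbf{12} (1969).

\bibitem{Lions} P.-L. Lions: \emph{Mathematical topics in fluid mechanics. Vol.~1: Incompressible models}. Oxford University Press, 1996.

\bibitem{MR} P. MacCready, P. B. Rhines: \emph{Buoyant inhibition of Ekman transport on a slope and its effect on stratified spin-up}. J. Fluid Mech. \textbf{223} (1991).

\bibitem{Mas} N. Masmoudi: \emph{Ekman layers of rotating fluids: the case of general initial data}. Comm. Pure Appl. Math. \textbf{53} (2000).

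\bibitem{Rou} F. Rousset: \emph{Stability of large Ekman boundary layers in rotating fluids}. Arch. Ration. Mech. Anal. \textbf{172} (2004).

\bibitem{SC} M. Sammartino, R. E. Caflisch: \emph{Zero viscosity limit for analytic solutions of the Navier-Stokes equation on a half-space, I and II}. Comm. Math. Phys. \textbf{192} (1998).

\bibitem{TW} R. Temam, D. Wirosoetisno: \emph{Exponential approximations for the primitive equations of the ocean}. Discrete Contin. Dyn. Syst. Ser. B \textbf{7} (2007).

\end{thebibliography}
}

\end{document}
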